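# The partial bi-free R-transform is a tilted mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Voiculescu's formula for the two-variable partial bi-free $R$-transform, directly from the definition of bi-freeness. We rewrite the formula in terms of the mean of the left variable in a state tilted by two resolvents. On the free product space this state is given by a vector and a functional that are elementary tensors, so additivity reduces to linearity of the mean. The proof works in every non-commutative probability space and uses no earlier theorem of free or bi-free probability.

## 1. Introduction

Let $(\mathcal A,\varphi)$ be a non-commutative probability space, that is, a unital complex algebra with a linear functional satisfying $\varphi(1)=1$. Let $(a,b)$ be a two-faced pair in $\mathcal A$, with left variable $a$ and right variable $b$.

For $m,n\ge0$ with $m+n\ge1$, the *bi-free cumulant* $R_{m,n}$ is a universal polynomial in the moments
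$$x_{pq}=\varphi(a^pb^q),\qquad 0\le p\le m,\quad 0\le q\le n,\quad p+q\ge1 .$$
It is defined as the unique such polynomial with the following two properties ([12, Theorem 5.7], [13, §1.2]).

- **(H)** It is homogeneous of weight $m+n$ when $x_{pq}$ has weight $p+q$, and the coefficient of $x_{mn}$ is $1$.
- **(A)** If $(a_1,b_1)$ and $(a_2,b_2)$ are bi-free, then $R_{m,n}(a_1+a_2,b_1+b_2)=R_{m,n}(a_1,b_1)+R_{m,n}(a_2,b_2)$.

Bi-freeness is recalled in Section 3. Put
$$G_a(\zeta)=\varphi\big((\zeta-a)^{-1}\big),\qquad G_{a,b}(\zeta,\eta)=\varphi\big((\zeta-a)^{-1}(\eta-b)^{-1}\big),$$
and let $K_a(z)=z^{-1}+R_a(z)$ be the inverse of $G_a$ at infinity.

**Theorem** (Voiculescu [13, Theorem 2.4]). *For every two-faced pair $(a,b)$,*
$$\sum_{m+n\ge1}R_{m,n}(a,b)\,z^mw^n=1+zR_a(z)+wR_b(w)-\frac{zw}{G_{a,b}(K_a(z),K_b(w))}\tag{1}$$
*as formal power series. If $\mathcal A$ is a Banach algebra and $\varphi$ is continuous, then (1) is an equality of germs of holomorphic functions at $(0,0)\in\mathbb C^2$.*

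### Previous proofs

Voiculescu [13] shows that the coefficients of the right side of (1) satisfy (H) and (A). His proof of (A) builds on Haagerup's proof [6] of the one-variable addition formula [11]. It uses:

- a moment formula for alternating centred products (Lemma 2.2 there);
- a sixteen-term expansion and a double geometric series (Lemmas 2.7 and 2.9);
- Haagerup's factorization and change of variables (Lemmas 2.11 and 2.13);
- a rational identity combining these (Lemma 2.14).

Skoufranis [10, Theorem 7.2.4] gave a combinatorial proof, the simplest earlier one that we know. It sums over bi-non-crossing partitions and is short once their theory is available. It rests on the theorem of Charlesworth, Nelson and Skoufranis [5] that bi-freeness is equivalent to the vanishing of the mixed $(\ell,r)$-cumulants of Mastnak and Nica [8]. That theorem supplies the additivity.

Belinschi, Bercovici, Gu and Skoufranis [2] treat the addition formula in the $C^*$-setting through operator-valued subordination on upper triangular $2\times2$ matrices. They also obtain global analytic information, which is not our subject.

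### What is new

The theorem is Voiculescu's, and we keep his plan of checking (H) and (A). Our contribution is the proof of (A), which has two ingredients:

1. By identity (5) below, the right side of (1) equals $wR_b(w)+z\,\omega(a)$, where $\omega$ is a unital linear functional obtained by tilting $\varphi$.
2. By identity (9), the tilted functional of a bi-free sum restricts, on the left face of each summand, to the tilted functional of that summand.

We have not found this argument in the literature. It needs no partitions, moment formulas or subordination, and the Green's function of the sum is never evaluated. The one-variable addition formula and the existence and uniqueness of the $R_{m,n}$ are proved along the way.

The tools have one-variable precedents. The normalized resolvent in (2) underlies the proofs of Haagerup [6] and Lehner [7], and it is the generating function of Anshelevich's free Appell polynomials [1]. Tilting by a resolvent in place of an exponential is the idea behind free exponential families [3]. The vector $v$ in (6) is a linear-algebra version of the factorization of Green's functions on free products of groups, due to Woess [14] and Cartwright and Soardi [4].

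## 2. The formula as a tilted mean

Until the last paragraph of Section 4, scalars, vectors, functionals and operators may be formal power series in commuting variables $z,w$. Linear maps act coefficientwise. Bilinear operations, including $\otimes$, are extended by the Cauchy product. A scalar or operator series with constant term $1$ is invertible.

Write $r_a=zR_a(z)$ and $r_b=wR_b(w)$, and set
$$A=(1+r_a-za)^{-1},\qquad B=(1+r_b-wb)^{-1}.\tag{2}$$
Then $(K_a(z)-a)^{-1}=zA$ and $(K_b(w)-b)^{-1}=wB$. So the defining equations $G_a(K_a(z))=z$ and $G_b(K_b(w))=w$ say that
$$\varphi(A)=\varphi(B)=1 .$$

These conditions characterize $r_a$ and $r_b$. Indeed, for $r\in z\mathbb C[[z]]$, expanding the inverse gives
$$\varphi\big((1+r-za)^{-1}\big)=1\quad\Longleftrightarrow\quad r=\sum_{p\ge1}\frac{\varphi(a^p)z^p}{(1+r)^p}.\tag{3}$$
The second equation determines each coefficient of $r$ from the earlier ones, so it has exactly one solution.

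Since $G_{a,b}(K_a(z),K_b(w))=zw\,\varphi(AB)$, the right side of (1) is the power series
$$C_{a,b}=1+r_a+r_b-\frac1{\varphi(AB)}.\tag{4}$$
Now
$$1=\varphi(B)=\varphi\big(A(1+r_a-za)B\big)=(1+r_a)\,\varphi(AB)-z\,\varphi(AaB).$$
Dividing by $\varphi(AB)$ and substituting in (4), we get
$$\boxed{\;C_{a,b}=r_b+z\,\frac{\varphi(AaB)}{\varphi(AB)}\;}\tag{5}$$

The quotient is the mean of $a$ under the tilted functional $\omega(T)=\varphi(ATB)/\varphi(AB)$. Its classical counterpart is $\mathbb E[a\,e^{za+wb}]/\mathbb E[e^{za+wb}]$. That quantity is additive over independent pairs because the tilting weight factorizes, and the same reason will apply here.

## 3. Additivity

### The definition of bi-freeness

For $k=1,2$, let $X_k=\mathbb C\xi_k\oplus X_k^\circ$ be a vector space with a specified state vector $\xi_k$. The free product of these spaces is
$$X=\mathbb C\xi\ \oplus\bigoplus_{i_1\cdots i_n}X_{i_1}^\circ\otimes\cdots\otimes X_{i_n}^\circ ,$$
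where $i_1\cdots i_n$ runs over the nonempty alternating words in the letters $1,2$. The summand $\mathbb C\xi$ corresponds to the empty word.

Let $\varepsilon_k$ and $\varepsilon$ be the functionals that extract the coefficients of $\xi_k$ and $\xi$. The linear operators on $X_k$ and on $X$ carry the expectations $T\mapsto\varepsilon_k(T\xi_k)$ and $T\mapsto\varepsilon(T\xi)$. We denote all of these expectations by $\varphi$.

Let $Y_k\subset X$ be the sum of the summands whose word does not begin with $k$. Let $Z_k\subset X$ be the sum of those whose word does not end with $k$. Both contain $\mathbb C\xi$. Concatenation of tensors, with $\xi_k$ and $\xi$ acting as empty words, gives identifications
$$X=X_k\otimes Y_k,\qquad X=Z_k\otimes X_k .$$
An operator $T$ on $X_k$ acts on $X$ as $\lambda_k(T)=T\otimes1$ through the first identification, and as $\rho_k(T)=1\otimes T$ through the second.

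Two pairs are *bi-free* if their joint distribution is that of
$$(\lambda_1(a_1),\rho_1(b_1)),\qquad(\lambda_2(a_2),\rho_2(b_2))$$
for some such spaces $X_k$ and some operators $a_k,b_k$ on $X_k$ ([12], [13, §1.1]). The $k$-th pair then has the distribution of $(a_k,b_k)$, because $\lambda_k(T)$ and $\rho_k(T)$ both act as $T$ on $\mathbb C\xi\oplus X_k^\circ\cong X_k$.

Since $C_{a,b}$ depends only on the distribution of $(a,b)$, its additivity over bi-free pairs is the following statement.

**Proposition.** *Let $a_k,b_k$ be operators on $X_k$, and put $a=\lambda_1(a_1)+\lambda_2(a_2)$ and $b=\rho_1(b_1)+\rho_2(b_2)$. Then*
$$C_{a,b}=C_{a_1,b_1}+C_{a_2,b_2}.$$

**Proof.** Let $A,B$ and $A_k,B_k$ be the resolvents (2) of the pairs $(a,b)$ and $(a_k,b_k)$. Put
$$v_k=B_k\xi_k=\xi_k+v_k^\circ,\qquad f_k=\varepsilon_k\circ A_k=\varepsilon_k+f_k^\circ .$$
Because $\varphi(B_k)=\varphi(A_k)=1$, the vector $v_k^\circ$ has coefficients in $X_k^\circ$ and the functional $f_k^\circ$ vanishes on $\xi_k$. Define
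$$v=\xi+\sum_{i_1\cdots i_n}v^\circ_{i_1}\otimes\cdots\otimes v^\circ_{i_n},\qquad f=\varepsilon+\sum_{i_1\cdots i_n}f^\circ_{i_1}\otimes\cdots\otimes f^\circ_{i_n},\tag{6}$$
where each term of $f$ is extended by zero to the other summands of $X$. These are well-defined power series, since $w$ divides $v_k^\circ$ and $z$ divides $f_k^\circ$.

Write $f_{Y_k}$, $v_{Y_k}$, $v_{Z_k}$ for the parts of these sums indexed by the words of $Y_k$ or $Z_k$, including the empty word. Every word either does not begin with $k$, or consists of $k$ followed by a word that does not begin with $k$. The corresponding statement holds for last letters. Therefore
$$f=f_k\otimes f_{Y_k},\qquad v=v_k\otimes v_{Y_k},\qquad v=v_{Z_k}\otimes v_k .\tag{7}$$

*Step 1: $f=\varepsilon\circ A$ and $v=B\xi$.* The first and third identities in (7) give
$$f\circ\lambda_k(A_k^{-1})=\varepsilon_k\otimes f_{Y_k}=f_{Y_k},\qquad \rho_k(B_k^{-1})\,v=v_{Z_k}\otimes\xi_k=v_{Z_k}.$$
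A nonempty word belongs to exactly one of $Y_1,Y_2$, and the empty word belongs to both. Hence $f_{Y_1}+f_{Y_2}-f=\varepsilon$, and likewise $v_{Z_1}+v_{Z_2}-v=\xi$. Substituting $A_k^{-1}=1+r_{a_k}-za_k$ and $B_k^{-1}=1+r_{b_k}-wb_k$, we obtain
$$f\circ(1+r_{a_1}+r_{a_2}-za)=\varepsilon,\qquad (1+r_{b_1}+r_{b_2}-wb)\,v=\xi .\tag{8}$$
It follows that
$$\varphi\big((1+r_{a_1}+r_{a_2}-za)^{-1}\big)=f(\xi)=1,\qquad \varphi\big((1+r_{b_1}+r_{b_2}-wb)^{-1}\big)=\varepsilon(v)=1 .$$
By the uniqueness in (3), $r_a=r_{a_1}+r_{a_2}$ and $r_b=r_{b_1}+r_{b_2}$. So (8) says that $f=\varepsilon\circ A$ and $v=B\xi$.

*Step 2: the tilted means add.* Let $T$ be an operator on $X_k$. Step 1 and the first two identities in (7) give
$$\varphi\big(A\lambda_k(T)B\big)=f\big(\lambda_k(T)v\big)=f_k(Tv_k)\,f_{Y_k}(v_{Y_k})=\varphi(A_kTB_k)\,f_{Y_k}(v_{Y_k}).$$
The last factor has constant term $1$ and does not depend on $T$. Dividing by the case $T=1$ cancels it:
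$$\frac{\varphi(A\lambda_k(T)B)}{\varphi(AB)}=\frac{\varphi(A_kTB_k)}{\varphi(A_kB_k)}.\tag{9}$$
Take $T=a_k$ and add over $k$:
$$\frac{\varphi(AaB)}{\varphi(AB)}=\frac{\varphi(A_1a_1B_1)}{\varphi(A_1B_1)}+\frac{\varphi(A_2a_2B_2)}{\varphi(A_2B_2)}.$$
Since also $r_b=r_{b_1}+r_{b_2}$, the proposition follows from (5). ∎

## 4. Proof of the theorem

Let $C_{m,n}$ be the coefficient of $z^mw^n$ in $C_{a,b}$. By (4), $C_{0,0}=0$. By the proposition, every $C_{m,n}$ satisfies (A).

**Property (H).** For $p+q\ge1$ put $t_{pq}=x_{pq}z^pw^q$. Iterating (3) expresses $r_a$ and $r_b$ as universal power series in the $t_{pq}$ without constant term. Expanding (2) gives
$$\varphi(AB)=\frac1{(1+r_a)(1+r_b)}\Bigg(1+\sum_{p+q\ge1}\frac{t_{pq}}{(1+r_a)^p(1+r_b)^q}\Bigg).$$
So $C_{a,b}$ is also a universal power series in the $t_{pq}$. Modulo products of two or more of the $t_{pq}$, we have
$$\frac1{\varphi(AB)}\equiv1+r_a+r_b-\sum t_{pq},\qquad\text{hence}\qquad C_{a,b}\equiv\sum t_{pq}$$
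by (4). Taking the coefficient of $z^mw^n$ yields
$$C_{m,n}=x_{mn}+P_{m,n},\tag{10}$$
where $P_{m,n}$ is a universal linear combination of the finitely many products $x_{p_1q_1}\cdots x_{p_jq_j}$ with $j\ge2$, $\sum p_i=m$ and $\sum q_i=n$. This proves (H).

Thus $C_{m,n}$ has both defining properties of $R_{m,n}$, and (1) holds as an identity of formal power series.

**Convergence.** Suppose that $\mathcal A$ is a Banach algebra and $\varphi$ is continuous. The function $(z,r)\mapsto\varphi((1+r-za)^{-1})$ is holomorphic near $(0,0)$. At that point its value is $1$ and its $r$-derivative is $-1$. By the implicit function theorem and the uniqueness in (3), the series $r_a$ converges near $0$, and $(1+r_a)/z$ is the analytic inverse of $G_a$. The same holds for $b$.

Hence $\varphi(AB)$ is holomorphic near the origin, where it equals $1$. The right side of (1), in the form (4), is therefore holomorphic near the origin. By the formal identity, its Taylor series is the left side of (1). ∎

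## 5. The cumulants are well defined

The statement of the theorem presupposes that (H) and (A) determine a unique polynomial, which is proved in [12]. We have just reproved existence. For completeness we also prove uniqueness, by a standard kind of argument for cumulants (see [9] for background on the free case).

Let $D$ be the difference of two polynomials satisfying (H) and (A) for the same $(m,n)$. Then $D$ is additive over bi-free pairs. It has no constant or linear term, because $x_{mn}$ is its only permitted variable of weight $m+n$.

The triangular system (10) can be solved for the $x_{pq}$ as polynomials without constant term in the $C_{p,q}$. So $D=Q\big((C_{p,q})\big)$ for a polynomial $Q$ with no constant or linear term.

The moments $x_{pq}$ can be prescribed arbitrarily by taking $\mathcal A=\mathbb C[a,b]$. Hence every array $c$ of values of the $C_{p,q}$ is attained by some pair. Two bi-free copies of that pair exist: take $X_k=\mathcal A$, $\xi_k=1$ and $X_k^\circ=\ker\varphi$, with $a$ and $b$ acting by multiplication. Applying the proposition and the additivity of $D$ to their sum gives
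$$Q(2c)=2Q(c)\quad\text{for all }c.$$
So $Q$ is linear, and therefore $Q=0$ and $D=0$. ∎
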